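\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Rea}{\operatorname{Re}}
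\newcommand{\FS}{\mathrm{FS}}
\newcommand{\reg}{\mathrm{reg}}

\title{Almost Einstein Projective Immersions,\\
Toric Rigidity, and the Exponential Pinching Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study compact complex manifolds immersed in projective space whose induced
metric satisfies $\Ric(\omega)\ge(1-\eps)\lambda\omega$, where $\lambda>0$ is
the mean Ricci curvature.  The case $\eps=0$ is the K\"ahler--Einstein
equation, whose toric solutions were classified by Huang.  First, we extend
that classification to all $\eps\le e^{-C/\lambda}$, with $C$ depending only
on the dimension: the manifold is a product of projective spaces, the linear
system is complete, and the immersion is a nearly unitary transform of a
Veronese--Segre embedding.  The recent classifications of Einstein surfaces
and threefolds extend in the same way.  Second, in every dimension and with no
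symmetry assumption, immersions with $\eps^\lambda\to0$ subconverge smoothly,
after rescaling, to an exact solution.  This reduces the compact Loi--Zedda
conjecture in each dimension to a single ambient projective space.  Third, the
order $e^{-C/\lambda}$ is optimal in every dimension, and the best rate at
which induced metrics approximate a nonhomogeneous toric K\"ahler--Einstein
metric is exactly exponential.
\end{abstract}

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $d$, let
$\varphi\colon X\to\PP^s$ be a holomorphic immersion, and put
\[
 \omega=\varphi^*\omega_{\FS},\qquad L=\varphi^*\mathcal O(1),\qquad
 \lambda=\frac{c_1(X)\cdot c_1(L)^{d-1}}{c_1(L)^d}.
\]
Here $\omega_{\FS}=\ddb\log|Z|^2$.  The number $\lambda$ is the mean Ricci
curvature of $\omega$, so the inequality $\Ric(\omega)\ge\lambda\omega$ is
equivalent to the Einstein equation.  We ask how small $\eps$ must be for
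\begin{equation}
 \Ric(\omega)\ge(1-\eps)\lambda\omega
 \tag{R}\label{eq:R}
\end{equation}
to have the same consequences as that equation.  We show that the answer is
exponential in $1/\lambda$.

The exact equation is the subject of a conjecture of Loi and Zedda
\cite{LZ18}.  Its compact form predicts that $(X,\omega)$ is homogeneous
whenever $\omega$ is Einstein.  Hulin proved that $\lambda>0$ in this situation
\cite{Hul00}.  The following two cases of the conjecture are used below.

\begin{theorem}[Known exact rigidity]
\label{thm:exact}
Suppose that $\Ric(\omega)=\lambda\omega$.
\begin{enumerate}
\item If $X$ is toric, then $(X,\omega)$ is a product of projective spaces
with multiples of their Fubini--Study metrics
\textup{(Huang \cite{Hua26})}.
\item If $d\le3$, then $(X,\omega)$ is homogeneous \textup{(Calabi
\cite{Cal53} for $d=1$, Caib\u ar--Loi \cite{CL26} for $d=2$, Lee
\cite{Lee26} for $d=3$)}.
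\end{enumerate}
\end{theorem}

Huang's theorem completes earlier work of Arezzo--Loi--Zuddas, Manno--Salis,
and Di Scala--Sombra; see \cite{DSS25,Hua26}.  It also identifies a full
immersion as a Veronese--Segre embedding, up to an automorphism and a unitary
map.  Its proof, like those in \cite{CL26,Lee26}, starts from a divisibility
relation between two polynomials.  Such a relation does not survive
perturbation.  Moreover, the degree and the codimension of $\varphi$ are
unbounded, so the immersions in question do not lie in a finite-dimensional
family.

Our three theorems address these points.  Theorem~\ref{thm:rigidity} is the
rigidity statement.  Theorem~\ref{thm:compactness} is the compactness result
behind it and needs no torus.  Theorem~\ref{thm:rate} shows that the scale in
both is the right one.

\subsection{Rigidity under exponential pinching}

When $L$ is proportional to the anticanonical class, only the scalar curvature
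has to be finely pinched.  We therefore also consider the condition
\begin{equation}
 c_1(X)=\lambda c_1(L),\qquad \Ric(\omega)\ge\tfrac12\lambda\omega,\qquad
 \tr_\omega\Ric(\omega)\ge(1-\eps)\,d\lambda .
 \tag{S}\label{eq:S}
\end{equation}

\begin{definition}
Let $\eps\ge0$.  The immersion $\varphi$ is \emph{$\eps$-pinched} if
$\lambda>0$ and at least one of \eqref{eq:R} and \eqref{eq:S} holds.
\end{definition}

On a toric manifold $\lambda>0$ is automatic, since $-K_X$ is represented by a
nonzero effective divisor.  For an ample line bundle $L$ on a flag manifold,
let $\iota_L$ be the embedding by a basis of $H^0(L)$ that is
$L^2$-orthonormal for a fixed homogeneous metric.  On a product of projective
spaces this is the Veronese--Segre embedding.  An immersion is \emph{full} if
its image lies in no hyperplane.

\begin{mainthm}[Pinched rigidity]
\label{thm:rigidity}
For every $d$ there is $C=C(d)>0$ with the following property.  Suppose that
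$X$ is toric or that $d\le3$.  Let $\varphi\colon X\to\PP^s$ be a full
$\eps$-pinched immersion with
\[
 \eps\le e^{-2C/\lambda}.
\]
Then $X$ is a flag manifold, $c_1(X)=\lambda c_1(L)$, and $s+1=h^0(X,L)$.
Moreover, there are $F\in\Aut(X)$ and $A\in\operatorname{GL}(s+1,\C)$ such that
\begin{equation}
 \varphi=[A]\circ\iota_L\circ F,\qquad \|A^*A-I\|\le e^{C/\lambda}\eps .
 \label{eq:near-unitary}
\end{equation}
In the toric case $X\simeq\prod_a\PP^{n_a}$ and
$L\simeq\boxtimes_a\mathcal O(m_a)$, with $(n_a+1)/m_a=\lambda$ for all $a$.
\end{mainthm}

For $\eps=0$ the matrix $A$ is unitary, and we recover the theorems of Huang,
Caib\u ar--Loi, and Lee.  The metric is not assumed to be torus-invariant, and
there is no restriction on $s$.

\subsection{Compactness without symmetry}

The next result holds for arbitrary manifolds in every dimension.

\begin{mainthm}[Smooth compactness]
\label{thm:compactness}
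Let $\varphi_j\colon X_j\to\PP^{s_j}$ be $\eps_j$-pinched immersions of
$d$-dimensional manifolds, and suppose that $\eps_j^{\lambda_j}\to0$.  Then a
subsequence of $(X_j,\lambda_j\omega_j)$ converges smoothly, together with the
complex structures, to a smooth K\"ahler--Einstein Fano manifold $(W,\eta)$.
For every sufficiently large integer $\ell$, the form $\ell\eta$ is induced by
a holomorphic immersion into projective space.
\end{mainthm}

Thus the conclusion of Theorem~\ref{thm:rigidity} holds for all $d$-folds if
and only if the compact Loi--Zedda conjecture holds in dimension $d$.
Theorem~\ref{thm:compactness} also gives unconditional information about exact
solutions.

\begin{maincor}[Reduction to one ambient space]
\label{cor:bounded}
For every $d$ there are positive integers $\ell,N$ and a constant $C$ with the
following property.  If $(X,\omega)$ is a compact projectively induced
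K\"ahler--Einstein $d$-fold with Einstein constant $\lambda$, then its
curvature tensor satisfies $|\mathrm{Rm}|\le C\lambda$, and
$\ell\lambda\omega$ is induced by an immersion into $\PP^N$.
\end{maincor}

The main step is an approximate extraction of roots.  Let $p$ be the polarized
squared norm of $\varphi$, a holomorphic kernel on $X\times\overline X$, and
let $\mu$ be its Monge--Amp\`ere kernel.  The Einstein equation reads
$\mu=p^{d+1-\lambda}$, and its failure is measured by the meromorphic form
\[
 (d+1-\lambda)\frac{\dd p}{p}-\frac{\dd\mu}{\mu}.
\]
This form has degree $O(1/\lambda)$.  If it is smaller than every exponential
$e^{-C/\lambda}$ on the real diagonal, it is therefore small on most circles
in $X\times\overline X$.  By the residue theorem, the zeros of $p$ then occur
in clusters whose size is a multiple of $1/\lambda$.  Hence $|p|^\lambda$
converges to the modulus of a holomorphic kernel.  Purity of ramification
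shows that the limit variety is smooth, and a maximum principle shows that
high powers of the limit kernel are positive definite.

\subsection{The exponential scale is optimal}

\begin{mainthm}[The best rate of approximation]
\label{thm:rate}
Let $(X,\eta)$ be a Fano manifold with $\Ric(\eta)=\eta$, and give
$K_X^{-1}$ the induced Hermitian metric.
\begin{enumerate}
\item There is $c>0$ such that, for every large integer $k$, some basis of
$H^0(X,K_X^{-k})$ defines an $e^{-ck}$-pinched immersion with $\lambda=1/k$.
Its induced form satisfies $\|\omega_k/k-\eta\|_{C^r}=O(e^{-ck})$ for each $r$.
\item If no multiple of $\eta$ is projectively induced, there is $C$ such that
\[
 \Bigl\|\frac1k\log\sum_a|\tau_a|^2\Bigr\|_{L^1(X)}\ge e^{-Ck}
\]
for all $k\ge1$ and all nonzero finite families
$\tau_a\in H^0(X,K_X^{-k})$.
\end{enumerate}
\end{mainthm}

The del Pezzo surface of degree six is toric and K\"ahler--Einstein
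\cite{Siu88}.  Applying (1) to its product with $\PP^{d-2}$ shows that, for
each $d\ge2$, even the description of $X$ in Theorem~\ref{thm:rigidity} fails
for some $\eps=e^{-c/\lambda}$ with $\lambda$ arbitrarily small.
Section~\ref{subsec:example} gives explicit immersions, in every dimension,
for which completeness of the linear system fails at the same scale.

\subsection{Organization}

Section~\ref{sec:potentials} collects the estimates that follow directly from
pinching.  Section~\ref{sec:integrality} proves the clustering statement and
can be read independently.  Section~\ref{sec:kernel} constructs the limit
kernel.  Section~\ref{sec:immersions} proves Theorems~\ref{thm:compactness}
and~\ref{thm:rate} and Corollary~\ref{cor:bounded}.
Section~\ref{sec:rigidity} proves Theorem~\ref{thm:rigidity}; this is the only
proof that uses Theorem~\ref{thm:exact}.  Section~\ref{sec:scope} discusses
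antecedents and what remains open.

\section{Pinched immersions and their potentials}
\label{sec:potentials}

This section places a pinched sequence in a fixed projective space and
estimates its local potentials.  We write $k=1/\lambda$, which need not be an
integer.  The Gauss equation gives $\Ric(\omega)\le(d+1)\omega$, so
$k\ge1/(d+1)$.

\begin{lemma}[The polarization]
\label{lem:class}
There is $c_d>0$ such that \eqref{eq:R}, with $\lambda>0$ and
$\eps\le c_d\lambda^{2d-2}$, implies \eqref{eq:S}.
\end{lemma}

\begin{proof}
Choose $c_d$ so that $\eps\le1/2$.  Only the proportionality of classes needs
proof, and it is trivial for $d=1$.  Write $c_1=c_1(X)$.  Bishop's inequality
gives $L^d\le C_dk^d$.  The class $c_1-(1-\eps)\lambda L$ is semipositive, so
$c_1^2L^{d-2}\ge(1-\eps)^2\lambda^2L^d$.  Consider the integer
\[
 J=(c_1L^{d-1})^2-(c_1^2L^{d-2})(L^d)
  =-(L^d)\bigl((c_1-\lambda L)^2L^{d-2}\bigr).
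\]
It satisfies $J\le2\eps\lambda^2(L^d)^2<1$ if $c_d$ is small.  The class
$c_1-\lambda L$ is primitive, so the Hodge index theorem gives $J\ge0$, with
equality only when this class vanishes.
\end{proof}

Until the end of Section~\ref{sec:kernel}, fix a sequence as in
Theorem~\ref{thm:compactness}.  Constants $C,c>0$ are independent of $j$.  The
hypothesis means that
\begin{equation}
 \eps_j^{\,a}e^{Ck_j}\longrightarrow0\qquad\text{for all }a,C>0.
 \label{eq:superexp}
\end{equation}
By Lemma~\ref{lem:class} we may assume \eqref{eq:S}.  To prove
Theorem~\ref{thm:compactness} we may also increase $\eps_j$ slightly and assume
$\eps_j>0$.

Put $\eta_j=\lambda_j\omega_j\in2\pi c_1(X_j)$.  Define the Ricci potential
$h_j$ by $\Ric(\eta_j)-\eta_j=\ddb h_j$ and $\sup h_j=0$.  In holomorphic
coordinates define $\phi_j$ by
\begin{equation}
 \det(\eta_{j,a\bar b})=e^{-\phi_j-h_j}.
 \label{eq:MA}
\end{equation}
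Then $\ddb\phi_j=\eta_j$, and $e^{-\phi_j}$ is a Hermitian metric on
$K_{X_j}^{-1}$.

Since $\Ric(\eta_j)\ge\eta_j/2$, the diameters are bounded above and the
volumes are bounded above and below.  We use the following theorem of
Donaldson and Sun \cite[Theorems~1.1 and~1.2, Proposition~2.1]{DS14}, in the
form proved under a lower Ricci bound by Liu and Sz\'ekelyhidi
\cite[Theorem~1.1 and its proof]{LS22}.

\begin{theorem}[Algebraic limits]
\label{thm:DS}
Let $X_j$ be Fano $d$-folds with K\"ahler forms $\eta_j\in2\pi c_1(X_j)$ such
that $\Ric(\eta_j)\ge\eta_j/2$.  After passing to a subsequence, there are
$m,N$ and $L^2$-orthonormal bases $(t_{j,a})_{a=0}^N$ of
$H^0(X_j,K_{X_j}^{-m})$ such that
\begin{equation}
 C^{-1}\le\sum_a|t_{j,a}|^2e^{-m\phi_j}\le C,\qquad |\nabla t_{j,a}|\le C .
 \label{eq:partial}
\end{equation}
These bases embed $X_j$ in $\PP^N$, and the images converge as cycles to a
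normal projective variety $W$, with multiplicity one.
\end{theorem}

These embeddings are auxiliary and differ from $\varphi_j$.  Near a point of
$W_\reg$, the manifolds $X_j$ are graphs over a fixed ball of $\C^d$, and they
converge smoothly to $W$.  We call such a ball a \emph{chart}, and we use it as
a coordinate domain on $W$ and on $X_j$ for large $j$.  The transition maps
between charts converge as $j\to\infty$.  By \eqref{eq:partial}, $\eta_j$
dominates a fixed multiple of the Euclidean metric in each chart.

\begin{lemma}[Potential estimates]
\label{lem:potentials}
On every closed real cube $Q$ contained in a chart,
\[
 |\phi_j|\le C,\qquad \int_Q|h_j|\le C\eps_j,\qquad
 \frac1{|Q|}\int_Q\log|\dd h_j|\le\log\eps_j+C .
\]
\end{lemma}

\begin{proof}
Drop the index $j$ and put $\Delta=\tr_\eta\ddb$.  Condition \eqref{eq:S} gives
$\Delta h\ge-d\eps$.  The Ricci, diameter, and volume bounds give a uniform
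lower bound for the Green function \cite[Theorem~3.2]{BM87}.  Green's formula
at a maximum point of $h$ therefore yields
\begin{equation}
 \int_X|h|\,\eta^d\le C\eps .
 \label{eq:hL1}
\end{equation}
This proves the second estimate.

The first estimate is local, so assume that the homogeneous coordinate $Z_0$
does not vanish on the closure of the chart.  By \eqref{eq:partial},
$\phi=g+O(1)$, where $g=m^{-1}\log|t_0|^2$ is pluriharmonic.  Equation
\eqref{eq:MA} and $h\le0$ give $\int e^{-\phi}\le C\int\eta^d\le C$.  As
$e^{-g}$ is subharmonic, $g\ge-C$ on compact subsets.  The lower bound for
$\eta$ and \eqref{eq:MA} give $\phi\le C-h$.  Thus $\int g^+\le C$, and
$g\le C$ on compact subsets.

For the last estimate, integrate $\Delta\log(\eps-h)$ over $X$:
\[
 \int_X\frac{|\partial h|_\eta^2}{(\eps-h)^2}\,\eta^d
 =-\int_X\frac{\Delta h}{\eps-h}\,\eta^d\le d\int_X\eta^d .
\]
Let $T$ be the Euclidean trace of $\eta$.  Since $\phi$ is locally bounded,
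$\int_QT\le C$.  The Euclidean norm of $\dd h$ satisfies
\[
 |\dd h|\le C\,(\eps-h)\cdot\frac{|\partial h|_\eta}{\eps-h}\cdot T^{1/2}.
\]
Take logarithms and apply Jensen's inequality to each of the three factors.
\end{proof}

\section{An integrality principle}
\label{sec:integrality}

This section is local and uses only pluripotential theory, for which we refer
to \cite[Chapters~I and~III]{Dem}.  Recall the basic alternative: a sequence of
plurisubharmonic functions on a domain, locally uniformly bounded above, either
tends to $-\infty$ locally uniformly or has a subsequence that converges in
$L^1_{\mathrm{loc}}$.

\begin{lemma}[Real slices and minimum modulus]
\label{lem:slices}
Let $v\le0$ be subharmonic on $\{|\zeta|<4\}$ and let $|a|\le1$.  Then, with an
absolute constant $C$,
\begin{equation}
 \int_{-1}^1v(t)\,\dd t\ge Cv(a),\qquad
 \int_1^2\inf_{|\zeta|=t}v(\zeta)\,\dd t\ge Cv(a).
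 \label{eq:slices}
\end{equation}
Consequently, if plurisubharmonic functions on a domain of $\C^d\times\C^d$ are
bounded in $L^1_{\mathrm{loc}}$, so are their restrictions to
$\{(z,w):w=\bar z\}$.
\end{lemma}

\begin{proof}
On the disk of radius $3$, write $v=H+\int g(\cdot,b)\,\dd\sigma(b)$.  Here
$H\le0$ is harmonic, $\sigma\ge0$, and
$g(\zeta,b)=\log|3(\zeta-b)/(9-\bar b\zeta)|$.  Harnack's inequality proves
\eqref{eq:slices} for $H$.  For $g(\cdot,b)$ the infimum on $|\zeta|=t$ is
$g(t,|b|)$.  Both integrals are then at least $-C(3-|b|)$, whereas
$g(a,b)\le-c(3-|b|)$.  This proves \eqref{eq:slices}.

For the last assertion, choose linear coordinates in which $\{w=\bar z\}$ is
$\R^{2d}$.  After subtracting a constant and rescaling, apply the first
inequality in one variable at a time.  It bounds the integral over a real cube
from below by a multiple of the supremum over a polydisk.
\end{proof}

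\begin{proposition}[Integrality]
\label{prop:integrality}
Let $p_j,\mu_j$ be holomorphic functions on a domain $\Omega\subset\C^n$, let
$q\in\Z$, and let $\lambda_j$ be a bounded sequence of positive numbers.  Put
$\Theta_j=(q-\lambda_j)\mu_j\,\dd p_j-p_j\,\dd\mu_j$.  Suppose that
\begin{enumerate}
\item $u_j=\lambda_j\log|p_j|$ converges in $L^1_{\mathrm{loc}}$ to a
plurisubharmonic function $u$;
\item $\lambda_j\log|\mu_j|$ is bounded in $L^1_{\mathrm{loc}}$;
\item $\lambda_j\log|\Theta_j|\to-\infty$ locally uniformly.
\end{enumerate}
Then $u$ is locally of the form $\log|\rho|$ with $\rho$ holomorphic.  Every
point at which $u>-\infty$ has a neighborhood on which $p_j$ has no zeros for
large $j$.
\end{proposition}

\begin{proof}
Put $k_j=1/\lambda_j$, so that $k_j\ge k_0>0$.

\emph{Step 1: counting zeros on disks.}
Let $x_j\to x$, and let $r$ satisfy $\overline B(x,5r)\subset\Omega$.  For a
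unit vector $e$ and $t\in[r,2r]$, let $N_j(e,t)$ be the number of zeros of
$\zeta\mapsto p_j(x_j+\zeta e)$ in $|\zeta|<t$.  We claim that
\begin{equation}
 k_j\dist\bigl(\lambda_jN_j(e,t),\Z\bigr)\longrightarrow0
 \quad\text{in measure on }S^{2n-1}\times[r,2r].
 \label{eq:count}
\end{equation}

The functions $g_j=\lambda_j\log|p_j\mu_j|$ are bounded in
$L^1_{\mathrm{loc}}$.  They are therefore locally bounded above, and their
means over the spheres $|y-x_j|=r$ are bounded below.  Put
\[
 m_j(e,t)=\min_{|\zeta|=t}g_j(x_j+\zeta e).
\]
On each line through $x_j$, the second inequality in \eqref{eq:slices} gives
$\int m_j(e,t)\,\dd t\ge C\bigl(g_j(x_j+re)-C\bigr)$.  Hence $m_j$ is bounded in
$L^1(S^{2n-1}\times[r,2r])$.

Suppose that $m_j(e,t)>-\infty$, and let $N_j'$ count the zeros of $\mu_j$ in
the same disk.  The argument principle gives
\[
 \frac1{2\pi i}\oint_{|\zeta|=t}\frac{\Theta_j}{p_j\mu_j}
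 =qN_j-N_j'-\lambda_jN_j .
\]
With $b_j=\sup_{B(x,5r)}\lambda_j\log|\Theta_j|$, we obtain
\[
 k_j\dist(\lambda_jN_j,\Z)\le2r\,k_j\,e^{-k_j(m_j-b_j)}.
\]
By (3), $m_j-b_j\to+\infty$ in measure.  Since
$\sup_{k\ge k_0}ke^{-Mk}\to0$ as $M\to\infty$, this proves \eqref{eq:count}.

\emph{Step 2: Lelong numbers are integers.}
Take $x_j=x$.  By Fubini's theorem, along a subsequence, $u_j\to u$ in
$L^1_{\mathrm{loc}}$ on almost every punctured line through $x$.
Subharmonicity extends the convergence across $x$.  Normalize Riesz masses so
that $\log|\zeta|$ has mass one.  For almost every $(e,t)$, the number
$\lambda_jN_j(e,t)$ then converges to the Riesz mass of $u$ on the
corresponding disk.  By \eqref{eq:count}, that mass is an integer.

Now let $r\to0$ along a sequence.  The restriction of $u$ to almost every line
through $x$ has an integer Lelong number at $x$.  For almost every line this
number equals $\nu(u,x)$.  Thus $\nu(u,x)\in\Z$ at every point.

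\emph{Step 3: zeros cannot approach a point with $\nu(u,x)=0$.}
Suppose that $\nu(u,x)=0$ and that, along a subsequence, $p_j(x_j)=0$ with
$x_j\to x$.  By Crofton's formula, the mean over $e$ of $\lambda_jN_j(e,2r)$ is
a dimensional constant times $r^{2-2n}$ times the mass of the Laplacian of
$u_j$ in $B(x_j,2r)$.  The upper limit of these masses is at most the mass of
the Laplacian of $u$ in $B(x,3r)$, which is $o(r^{2n-2})$.

Fix $r$ so small that the mean is less than $1/8$ for large $j$.  Then
$\lambda_jN_j<1/2$ on at least three quarters of $S^{2n-1}\times[r,2r]$.  On
that set,
\[
 k_j\dist(\lambda_jN_j,\Z)=N_j\ge1,
\]
because $x_j$ is a zero.  This contradicts \eqref{eq:count}.

\emph{Step 4: conclusion.}
By Siu's theorem \cite{Siu74}, $Z=\{x:\nu(u,x)\ge1\}$ is a proper analytic
subset.  By Steps 2 and 3, each point outside $Z$ has a neighborhood on which
$p_j$ eventually has no zeros.  So $u$ is pluriharmonic outside $Z$.  The
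support theorem shows that $\frac1\pi\ddb u$ is a divisor supported on $Z$.  Its
coefficients are generic Lelong numbers, hence nonnegative integers.  The
Poincar\'e--Lelong formula now gives $u=\log|\rho|$ locally.  Finally, a point
with $u>-\infty$ lies outside $Z$.
\end{proof}

\section{The limit kernel}
\label{sec:kernel}

We return to the pinched sequence.  We construct a holomorphic kernel on
$W_\reg\times\overline W_\reg$, use it to remove the singularities of $W$, and
show that it satisfies a strict Cauchy--Schwarz inequality.  Here
$\overline W$ denotes the conjugate variety.

\subsection{Polarization}

In each chart, choose a holomorphic lift $f_j$ of $\varphi_j$ to $\C^{s_j+1}$
with $|f_j|^2=e^{k_j\phi_j}$.  This is possible because
$\omega_j=k_j\ddb\phi_j$, and the lift is unique up to a constant of modulus
one.  On the product of a chart with the conjugate of another chart, with
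coordinates $(z,w)$, put
\begin{align*}
 p_j(z,w)&=\langle f_j(z),f_j(\bar w)\rangle,&
 G_j&=\lambda_j\bigl(\partial_{z_a}\partial_{w_b}\log p_j\bigr)_{a,b},\\
 \mu_j&=p_j^{d+1}\det G_j,&
 \Theta_j&=(d+1-\lambda_j)\mu_j\,\dd p_j-p_j\,\dd\mu_j .
\end{align*}
The function $\mu_j$ is holomorphic, since
\[
 \mu_j=\lambda_j^d\det
 \begin{pmatrix}p_j&\partial_wp_j\\ \partial_zp_j&\partial_z\partial_wp_j
 \end{pmatrix}.
\]
When the two charts coincide, \eqref{eq:MA} gives, on the diagonal $w=\bar z$,
\begin{equation}
 p_j=e^{k_j\phi_j},\qquad \mu_j=p_j^{\,d+1-\lambda_j}e^{-h_j},\qquad
 \Theta_j=p_j\mu_j\,\dd h_j .
 \label{eq:diagonal}
\end{equation}
In the last identity, $\dd w$ is identified with $\dd\bar z$.

\begin{lemma}[Propagation from the diagonal]
\label{lem:propagation}
On every product of charts, $\lambda_j\log|p_j|$ and $\lambda_j\log|\mu_j|$ are
bounded in $L^1_{\mathrm{loc}}$, and $\lambda_j\log|\Theta_j|\to-\infty$ locally
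uniformly.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives
\begin{equation}
 2\lambda_j\log|p_j(x,\bar y)|\le\phi_j(x)+\phi_j(y).
 \label{eq:CSj}
\end{equation}
By Lemma~\ref{lem:potentials} and Cauchy's estimates, $p_j$, $\mu_j$, and
$\Theta_j$ are locally bounded by $e^{Ck_j}$.  The three plurisubharmonic
functions in the statement are therefore locally uniformly bounded above.

A change of one chart, with Jacobian $J$, multiplies $|p_j|$, $|\mu_j|$, and the
form $\Theta_j$ by factors of modulus $|J|^{k_j}$, $|J|^{(d+1)k_j-1}$, and
$|J|^{(d+2)k_j-1}$.  So the three functions change by locally bounded amounts.
The space $W_\reg\times\overline W_\reg$ is connected.  By the basic
alternative, if a subsequence of one of these functions tends to $-\infty$ on
one product of charts, it does so on all of them.

It thus suffices to look near the diagonal.  There the first two functions are
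bounded below on $w=\bar z$, by \eqref{eq:diagonal}.  By
Lemma~\ref{lem:potentials}, the mean of the third over a cube of the diagonal
is at most $\lambda_j\log\eps_j+C$, which tends to $-\infty$.
Lemma~\ref{lem:slices} shows that no subsequence of the third function is
bounded in $L^1_{\mathrm{loc}}$.
\end{proof}

\begin{proposition}[The kernel]
\label{prop:kernel}
Along a subsequence, $\phi_j$ converges smoothly on charts to the weight $\phi$
of a K\"ahler--Einstein form $\eta=\ddb\phi$ on $W_\reg$.  There is a
holomorphic section $R$ of $K^{-1}\boxtimes\overline K{}^{-1}$ on
$W_\reg\times\overline W_\reg$ such that
\begin{equation}
 R(x,\bar x)=e^{\phi(x)},\qquad
 |R(x,\bar y)|^2\le e^{\phi(x)+\phi(y)},\qquad
 \det(\partial_z\partial_w\log R)=\frac1R .
 \label{eq:kernel}
\end{equation}
\end{proposition}

\begin{proof}
Pass to a subsequence such that $u_j=\lambda_j\log|p_j|$ converges in
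$L^1_{\mathrm{loc}}$ on a countable cover by products of charts.  By
Lemma~\ref{lem:propagation} and Proposition~\ref{prop:integrality}, the limit
$u$ is locally $\log|\rho|$ with $\rho$ holomorphic.  Under a change of chart,
$e^u$ is multiplied by $|J|$.  Hence $G=\partial_z\partial_w\log\rho$ is a global
meromorphic tensor, and $|\rho\det G|$ is a global function.

On the diagonal, $u\ge\limsup u_j\ge-C$.  By Proposition~\ref{prop:integrality},
each diagonal point has a fixed neighborhood on which $p_j$ eventually has no
zeros.  There the branches of $p_j^{\lambda_j}$ that are positive on the
diagonal converge locally uniformly, and we may take their limit as $\rho$.
Restricting to the diagonal shows that $\phi_j\to\phi=\log\rho(x,\bar x)$
smoothly.

Since $h_j\to0$ in $L^1_{\mathrm{loc}}$, equation \eqref{eq:MA} becomes
$\det(\phi_{a\bar b})=e^{-\phi}$.  So $\eta$ is K\"ahler--Einstein, and
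$\rho\det G=1$ on the diagonal.  The diagonal is maximally totally real, so
this identity holds near it.  By connectedness, $|\rho\det G|=1$ everywhere.
Therefore $R=1/\det G$ is locally a constant multiple of $\rho$, with
$|R|=e^u$.  The inequality in \eqref{eq:kernel} is the limit of \eqref{eq:CSj}.
\end{proof}

\subsection{Smoothness of the limit}

We use purity of the ramification locus in the following form
\cite[Tag~0EA4]{Stacks}: a morphism from a normal variety of positive dimension
to a smooth variety is \'etale if it is \'etale in codimension one.

\begin{proposition}
\label{prop:smooth}
The variety $W$ is smooth.  Consequently $(X_j,\eta_j)\to(W,\eta)$ smoothly.
\end{proposition}

\begin{proof}
By \eqref{eq:partial}, after passing to a subsequence, the sections $t_{j,a}$
converge on charts.  Their limits identify $K^{-m}$ with $\mathcal O(1)$ on
$W_\reg$.  Under this identification, $e^{-m\phi}$ is uniformly equivalent on
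all of $W_\reg$ to the Fubini--Study metric.  Thus $R^m$ is a section of
$\mathcal O(1)\boxtimes\overline{\mathcal O(1)}$ whose Fubini--Study norm on the
diagonal is bounded below.  By normality it extends to a section $P$ on
$W\times\overline W$, which is algebraic by GAGA.  By continuity,
$P(x,\bar x)\ne0$ for every $x\in W$.

Fix $x_0\in W$, and choose $y\in W_\reg$ so close to $x_0$ that
$P(x_0,\bar y)\ne0$.  Using coordinates and a frame at $\bar y$, define
\[
 \beta(x)=\Bigl(\frac{\partial_{w_b}P(x,\bar y)}{P(x,\bar y)}\Bigr)_{b=1}^d .
\]
This is a morphism from $\{x\in W:P(x,\bar y)\ne0\}$ to $\C^d$.  By
\eqref{eq:kernel}, its Jacobian at a smooth point is $m^d/R(x,\bar y)\ne0$.
Since $W$ is normal, $\beta$ is \'etale in codimension one, hence \'etale.  So
$W$ is smooth at $x_0$.

Finitely many charts now cover $W$, and Proposition~\ref{prop:kernel} gives the
smooth convergence.
\end{proof}

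\subsection{The strict Cauchy--Schwarz inequality}

Calabi's diastasis of $(W,\eta)$ is the global function
\[
 D(x,y)=\phi(x)+\phi(y)-\log|R(x,\bar y)|^2\in[0,\infty].
\]
Passing to the limit has given only $D\ge0$.  The Einstein equation restores
strictness.

\begin{proposition}
\label{prop:strict}
There is $c>0$ such that $D(x,y)\ge c\dist(x,y)^2$ on $W\times W$.
\end{proposition}

\begin{proof}
The estimate holds near the diagonal by Taylor's formula.  It suffices to show
that $D$ has no other zeros.

Where $R(x,\bar y)\ne0$, write the sesquilinear form
$\partial_z\partial_w\log R$ as $\langle\mathcal G\xi,\xi'\rangle$, with
$\mathcal G\colon T_xW\to T_yW$ complex linear.  The Levi form of $D$ on
$W\times W$ is
\begin{equation}
 |\xi|^2+|\xi'|^2-2\Rea\langle\mathcal G\xi,\xi'\rangle ,
 \label{eq:levi}
\end{equation}
and \eqref{eq:kernel} gives $|\det\mathcal G|^2=e^{D}$ in unitary frames.

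Let $D(x_0,y_0)=0$.  This is a minimum, so \eqref{eq:levi} is nonnegative and
$\|\mathcal G\|\le1$.  Since $|\det\mathcal G|=1$, the map $\mathcal G$ is
unitary.  The mixed holomorphic derivatives $\partial_x\partial_yD$ vanish.  The
quadratic part of $D$ at $(x_0,y_0)$ therefore has the form
\[
 |\xi'-\mathcal G\xi|^2+\Rea\bigl(Q_1(\xi)+Q_2(\xi')\bigr),
\]
with $Q_1,Q_2$ complex quadratic forms.  This form is nonnegative.  On the
graph of $\mathcal G$ it changes sign under multiplication by $i$, so it
vanishes there.  The graph therefore lies in its kernel, and hence in the
kernel of $\Rea(Q_1+Q_2)$.  This forces $Q_1=Q_2=0$.

By the implicit function theorem, for $x$ near $x_0$ the function $D(x,\cdot)$
has a unique critical point $\sigma(x)$ near $y_0$.  It is a minimum and
depends smoothly on $x$, and $\dd\sigma_{x_0}=\mathcal G$.  Put
$\delta(x)=D(x,\sigma(x))\ge0$.

Given such an $x$, choose a local holomorphic map $\tau$ with
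$\tau(x)=\sigma(x)$ and $\dd\tau_x=\mathcal G$, where $\mathcal G$ is now
evaluated at $(x,\sigma(x))$.  The function $x'\mapsto D(x',\tau(x'))$ touches
$\delta$ from above at $x$.  By \eqref{eq:levi} and the inequality of arithmetic
and geometric means,
\[
 \Delta\delta\le d-\tr(\mathcal G^*\mathcal G)
 \le d\,(1-e^{\delta/d})\le0 .
\]
Since $\delta(x_0)=0$, the strong minimum principle gives $\delta\equiv0$ near
$x_0$.

Thus, near each of its points, the compact set $\{D=0\}$ is the graph of a
smooth map.  The differential of this map is everywhere complex linear.  The
first projection makes $\{D=0\}$ a covering of $W$.  Fano manifolds are simply
connected, so each component is the graph of a holomorphic map $W\to W$.
Because $H^q(W,\mathcal O)=0$ for $q>0$, the holomorphic Lefschetz theorem gives
each such map a fixed point.  Every component therefore meets the diagonal, and
so equals it.
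\end{proof}

\section{From kernels to immersions}
\label{sec:immersions}

We now turn kernels into projective immersions.  One Gaussian estimate serves
both for the limit kernel and for the examples in Theorem~\ref{thm:rate}.
Applied to $R^\ell$, it is a case of the positivity theorem of Catlin and
D'Angelo \cite{CD99}.

\subsection{Positivity of concentrated kernels}

Let $(X,\eta)$ be a K\"ahler--Einstein Fano manifold with weight $\phi$ on
$K^{-1}$.  The weight is real analytic.  It therefore has a holomorphic
polarization $\Psi(x,\bar y)$ near the diagonal, with
$\Psi(x,\bar x)=\phi(x)$.  The pointwise norm of the kernel $e^{\ell\Psi}$ is
$e^{-\ell D/2}$, where $D=\phi(x)+\phi(y)-2\Rea\Psi$.  We view kernels as
integral operators on sections of $K^{-\ell}$, using $\dd V=\eta^d/d!$.

\begin{lemma}
\label{lem:positive}
Let $E_\ell$ be continuous Hermitian sections of
$K^{-\ell}\boxtimes\overline K{}^{-\ell}$.  Suppose that $E_\ell=e^{\ell\Psi}$ on
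a fixed neighborhood of the diagonal and that
$|E_\ell|\le e^{-c\ell\dist^2}$ everywhere.  Then, for large $\ell$,
$\langle E_\ell\sigma,\sigma\rangle>0$ for all nonzero
$\sigma\in H^0(X,K^{-\ell})$.
\end{lemma}

\begin{proof}
Fix $x$, and choose coordinates $y$ that are centered and unitary at $x$.
Choose the frame in which $\Psi(\cdot,\bar x)=0$.  The weight is then
$D(x,y)=|y|^2+O(|y|^3)$.  For a small fixed $r$,
\[
 (E_\ell\sigma)(x)=\int_{|y|<r}\sigma(y)e^{-\ell D(x,y)}\,\dd V
 +O(e^{-c\ell})\|\sigma\|_{L^2}.
\]
Replace $D$ by $|y|^2$, and $\dd V$ by its constant value at $x$.  By the mean
value property, the integral becomes
$(2\pi/\ell)^d(1+O(e^{-c\ell}))\sigma(x)$.  The replacement causes an error of at
most
\[
 C\int_{|y|<r}(|y|+\ell|y|^3)\,e^{-\ell|y|^2/4}\,
 |\sigma(y)|e^{-\ell D(x,y)/2}\,\dd V .
\]
Here $|\sigma|e^{-\ell D/2}$ is the pointwise norm of $\sigma$.  Schur's test
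gives
\[
 \bigl\|(\ell/2\pi)^dE_\ell\sigma-\sigma\bigr\|_{L^2}
 \le C\ell^{-1/2}\|\sigma\|_{L^2},
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compactness}]
Proposition~\ref{prop:smooth} gives the smooth limit.  The kernel $R$ is real
on the diagonal, hence Hermitian.  By Proposition~\ref{prop:strict},
Lemma~\ref{lem:positive} applies to the holomorphic kernel $E_\ell=R^\ell$.  For
large $\ell$, its coefficient matrix in a basis of $H^0(W,K^{-\ell})$ is
therefore positive definite.  Hence $e^{\ell\phi}=\sum_a|\tau_a|^2$ for some
basis $(\tau_a)$.  The map $[\tau_a]$ is everywhere defined and pulls
$\omega_\FS$ back to $\ell\eta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
By Hulin's theorem, exact solutions are $0$-pinched.  So every sequence of them
satisfies the hypothesis of Theorem~\ref{thm:compactness}.  This gives the
curvature bound.  It also shows that only finitely many sets of Chern numbers
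occur.

Suppose that there are exact solutions $X_j$ and integers $\ell_j\to\infty$ such
that $\ell_j\eta_j$ is not induced by a basis of $H^0(K^{-\ell_j})$.  Pass to a
limit $W$.  Here $h_j=0$, so \eqref{eq:diagonal} and analytic continuation show
that $R_j=1/\det G_j$ satisfies $|R_j|=|p_j|^{\lambda_j}$.  Thus $R_j$ is
holomorphic and uniformly bounded.  It converges to $R$ near the diagonal,
hence everywhere, with all derivatives.

The estimate of Proposition~\ref{prop:strict} and the Taylor estimates in
Lemma~\ref{lem:positive} consequently hold for $R_j$ with uniform constants.
So $R_j^{\ell_j}$ is positive definite for large $j$, a contradiction.  Hence one
$\ell$ works for all exact solutions.  Kodaira vanishing and Riemann--Roch then
bound $h^0(K^{-\ell})$.
\end{proof}

\subsection{The rate of approximation}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
For (1), choose a symmetric cutoff $0\le\chi\le1$ on $X\times\overline X$.  Let
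it equal one near the diagonal and be supported where $\Psi$ is defined and
$D\ge c\dist^2$.  Put $E_k=\chi e^{k\Psi}$.  Then
$\|\bar\partial E_k\|_{L^2}=O(e^{-ck})$.

Let $P_k$ be the orthogonal projection of $E_k$ onto the holomorphic sections
on $X\times\overline X$.  It is Hermitian.  H\"ormander's estimate on the Fano
manifold $X\times\overline X$ gives $\|P_k-E_k\|_{L^2}=O(e^{-ck})$.  The
difference is holomorphic near the diagonal.  Cauchy's estimates on balls of
radius $1/k$ therefore give, after decreasing $c$,
\begin{equation}
 \bigl\|P_k(x,\bar x)e^{-k\phi(x)}-1\bigr\|_{C^r}=O(e^{-ck})
 \qquad\text{for each }r.
 \label{eq:approx}
\end{equation}

If $\sigma$ is holomorphic, so is $\sigma\boxtimes\bar\sigma$.  Hence
$\langle P_k\sigma,\sigma\rangle=\langle E_k\sigma,\sigma\rangle$, and $P_k$ is
positive definite by Lemma~\ref{lem:positive}.  So
$P_k(x,\bar x)=\sum_a|\tau_a(x)|^2$ for a basis $(\tau_a)$.  By
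\eqref{eq:approx}, this basis defines an immersion with the asserted estimates.
After decreasing $c$ again, it satisfies \eqref{eq:R} with $\eps=e^{-ck}$.

For (2), suppose that there are functions $v_j=k_j^{-1}\log\sum_a|\tau_{j,a}|^2$,
formed with the pointwise norms, such that $\|v_j\|_{L^1}^{1/k_j}\to0$.  Each
$v_j$ is $\eta$-plurisubharmonic, so $v_j\le C$.  Put
$p_j=\sum_a\tau_{j,a}\boxtimes\bar\tau_{j,a}$.

On a fixed neighborhood of the diagonal, $p_j-e^{k_j\Psi}$ is holomorphic and
bounded by $e^{Ck_j}$.  On at least half of any fixed cube of the diagonal,
$|v_j|\le C\|v_j\|_{L^1}$.  There the norm of the difference is
$|e^{k_jv_j}-1|\le Ck_j\|v_j\|_{L^1}$.  So the integral of
$k_j^{-1}\log|p_j-e^{k_j\Psi}|$ over the cube tends to $-\infty$.  By
Lemma~\ref{lem:slices}, this function tends to $-\infty$ locally uniformly near
the diagonal.  Cauchy's estimates give $\|v_j\|_{C^r}^{1/k_j}\to0$ for each $r$.

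For large $j$, the sections $\tau_{j,a}$ therefore define immersions satisfying
\eqref{eq:R}, with $\lambda_j=1/k_j$ and $\eps_j=C\|v_j\|_{C^4}$.  Their
normalized forms converge smoothly to $\eta$.  By
Theorem~\ref{thm:compactness} and uniqueness of smooth limits up to holomorphic
isometry, a multiple of $\eta$ is projectively induced.  This is a
contradiction.
\end{proof}

\subsection{An explicit incomplete system}
\label{subsec:example}

For large $q$, map $\PP^1$ to $\PP^{q-1}$ by the $q$ polynomials $1+z^q$ and
$\binom qa^{1/2}z^a$, $0<a<q$.  The sum of their squared moduli is
\[
 (1+|z|^2)^q(1+Y),\qquad Y=\frac{2\Rea z^q}{(1+|z|^2)^q}.
\]
The function $Y$ is a spherical harmonic of degree $q$ with supremum $2^{1-q}$.
The induced form is $q\omega_\FS+\ddb\log(1+Y)$, so \eqref{eq:R} holds with
$\lambda=2/q$ and $\eps=O(q^32^{-q})$.  The linear system is not complete.
Segre products give the same example on $(\PP^1)^d$.  Thus the constant in
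Theorem~\ref{thm:rigidity} satisfies $C(d)\ge\log2$ in every dimension.

\section{Manifold and immersion rigidity}
\label{sec:rigidity}

This section proves Theorem~\ref{thm:rigidity}.  Suppose that it fails in
dimension $d$.  For each $j$, choose a counterexample $\varphi_j$ with constant
$C=j$.  Then $\eps_j^{\lambda_j}\le e^{-2j}$, so
Theorem~\ref{thm:compactness} gives a limit $(W,\eta)$.  We show that
$\varphi_j$ satisfies the conclusion for large $j$.

\subsection{Identifying the manifold}

Recall that $X_j\to W$ smoothly in $\PP^N$.  By Riemann--Roch the Hilbert
polynomials agree, so the convergence also holds in the Hilbert scheme.  The
limits of the sections $t_{j,a}$ are orthonormal, and Kodaira vanishing gives
$h^0(W,K^{-m})=N+1$.  Thus $W$, like $X_j$, is embedded by the complete system
$|-mK|$.  Put $\Gamma=\operatorname{SL}(N+1,\C)$.  The stabilizer in $\Gamma$ of
any of these manifolds is a finite cover of its automorphism group.

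The next argument uses Donaldson's linear slice \cite{Don12}.

\begin{lemma}
\label{lem:toric}
If all $X_j$ are toric, then $W$ is toric.
\end{lemma}

\begin{proof}
Embed the Hilbert scheme equivariantly in a projective space $\PP(E)$.  The
stabilizer $H$ of $[W]$ is reductive by Matsushima's theorem \cite{Mat57}.
Choose an $H$-invariant linear subspace $\Sigma\subset\PP(E)$ through $[W]$
whose tangent space is complementary to that of the orbit.  Write
$\operatorname{Lie}\Gamma=\mathfrak h\oplus\mathfrak m$.  The action map
$\Gamma\times\Sigma\to\PP(E)$ is a submersion at $(1,[W])$.  After moving $X_j$
by elements tending to $1$, we may therefore assume $[X_j]\in\Sigma$.

Suppose that $\xi=\xi_{\mathfrak h}+\xi_{\mathfrak m}$ vanishes at $[X_j]$.  Since
$\xi_{\mathfrak h}$ is tangent to $\Sigma$, so is $\xi_{\mathfrak m}$ at that
point.  But $\mathfrak m$ injects into the normal space of $\Sigma$ at $[W]$,
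and hence at nearby points.  So $\xi_{\mathfrak m}=0$ for large $j$.

Thus the identity component of the stabilizer of $[X_j]$ lies in $H$.  It
follows that $\Aut(W)$ contains an algebraic torus of dimension $d$.  An
effective action of such a torus on a $d$-fold has a dense orbit.
\end{proof}

By Theorem~\ref{thm:compactness}, a multiple of $\eta$ is projectively induced.
Theorem~\ref{thm:exact} now shows that $(W,\eta)$ is homogeneous.  Being Fano,
$W$ is a flag manifold.  In the toric case it is a product of projective
spaces.  The rest of the proof uses only that $W$ is homogeneous.

Bott's theorem gives $H^1(W,T_W)=0$ \cite{Bot57}.  Since $W$ is linearly normal
and $H^1(W,\mathcal O)=0$, the Euler and normal sequences show that
$\operatorname{Lie}\Gamma\to H^0(W,N_{W/\PP^N})$ is onto.  The orbit of $[W]$ is
therefore open in the Hilbert scheme.  Hence $X_j=\gamma_jW$ with
$\gamma_j\to1$.

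We identify $X_j$ with $W$ by $\gamma_j$.  Then $\phi_j\to\phi$ smoothly as
weights on $K_W^{-1}$.  Lemma~\ref{lem:class} gives $c_1(W)=\lambda_jc_1(L_j)$.
On a product of projective spaces, this is the relation
$(n_a+1)/m_a=\lambda_j$.

\subsection{A linear estimate for the potential}

Put $v_j=\phi_j-\phi$, a global function on $W$.  Let $\Lambda$ be the space of
real solutions of $(\Delta+1)a=0$, where $\Delta=\tr_\eta\ddb$.  We first fix
the gauge as in \cite{BM87}.  For $a\in\Lambda$, the gradient of $a$ is real
holomorphic \cite{Mat57}.  Pulling back by its time-one flow changes $\phi$ by a
fixed nonzero multiple of $a$, up to $O(|a|^2)$.  By the implicit function
theorem, we may compose with automorphisms tending to the identity and assume
that $v_j\perp\Lambda$.

Equation \eqref{eq:MA} reads
\[
 \log\frac{(\eta+\ddb v_j)^d}{\eta^d}+v_j=-h_j,
 \qquad\text{so}\qquad
 (\Delta+1)v_j=-h_j+O(|\partial\bar\partial v_j|^2).
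\]
Put $q=1+1/d$.  The function $\Delta_{\eta_j}h_j$ has mean zero and is at least
$-d\eps_j$, so its $L^1$ norm is at most $C\eps_j$.  The metrics $\eta_j$
converge smoothly, so their Green functions are uniformly bounded in $L^q$.
Together with \eqref{eq:hL1}, this gives $\|h_j\|_{L^q}\le C\eps_j$.

Since $v_j\to0$ in $C^2$, the quadratic term can be absorbed in the elliptic
estimate on $\Lambda^\perp$.  We obtain
\begin{equation}
 \|v_j\|_{W^{2,q}}\le C\eps_j .
 \label{eq:linear}
\end{equation}
This remains valid when $\eps_j=0$, in which case $h_j=0$.  The functions $v_j$
are uniformly Lipschitz, so $\|v_j\|_\infty\le C\|v_j\|_{L^1}^{1/(2d+1)}$.  By
\eqref{eq:superexp}, $k_j\|v_j\|_\infty\to0$.  Consequently
\begin{equation}
 \|e^{k_jv_j}-1\|_{L^1}\le Ck_j\eps_j .
 \label{eq:symbol}
\end{equation}

\subsection{Recovering the immersion}

Drop the index $j$.  Give $L$ a Hermitian metric with curvature $k\eta$, and
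normalize the volume form of $\eta$ to have mass one.  Put $M=h^0(W,L)$; by
Riemann--Roch, $M\le e^{Ck}$.

Let $\sigma=(\sigma_1,\ldots,\sigma_M)$ be an orthogonal basis of $H^0(W,L)$ with
$\|\sigma_a\|^2=1/M$.  By homogeneity, the pointwise norm $|\sigma|$ is
identically one.  By Bando--Mabuchi uniqueness \cite{BM87}, the map $[\sigma]$
equals $\iota_L$ up to an automorphism and a unitary transformation.

Write $\varphi=[A\sigma]$ with $A\colon\C^M\to\C^{s+1}$ linear.  Fullness means
that $A$ is surjective.  Since $\ddb\log|A\sigma|^2=k\,\ddb v$, we may scale $A$
so that $|A\sigma|^2=e^{kv}$.  The holomorphic kernel
\[
 Q(x,\bar y)=\bigl\langle(A^*A-I)\sigma(x),\sigma(y)\bigr\rangle
\]
then has pointwise norm $|e^{kv}-1|$ on the diagonal.

Suppose that $Q\ne0$.  The function $k^{-1}\log(|Q|/\sup|Q|)$ has supremum zero.
It is plurisubharmonic with respect to a fixed K\"ahler form on
$W\times\overline W$.  Such functions form a bounded subset of $L^1$.  By
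Lemma~\ref{lem:slices}, their means on the diagonal are at least $-C$.  Jensen's
inequality and \eqref{eq:symbol} give
\[
 \sup|Q|\le e^{Ck}\,\|e^{kv}-1\|_{L^1}\le e^{C'k}\eps .
\]
Finally, orthogonality of the sections $\sigma_a\boxtimes\bar\sigma_b$ gives
\[
 \|A^*A-I\|\le\|A^*A-I\|_{\mathrm{HS}}
 =M\,\|Q\|_{L^2(W\times\overline W)}\le e^{C''k}\eps ,
\]
with $C''$ independent of $j$.  This also holds when $Q=0$.

For $j\ge C''$, the right side is at most $e^{jk_j}\eps_j\le e^{-jk_j}<1$.  So $A$
is injective, $s+1=M$, and \eqref{eq:near-unitary} holds with $C=j$.  This
contradicts the choice of $\varphi_j$ and proves Theorem~\ref{thm:rigidity}.
\qed

\section{Further comparisons, limitations, and open problems}
\label{sec:scope}

We close by recording the antecedents of the method and the questions that it
does not answer.

\subsection{Comparison with earlier work}

For an exact solution, $p^\lambda$ is holomorphic because $\mu=p^{d+1-\lambda}$.
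This appears for toric manifolds in \cite[Proposition~3.16]{DSS25}, for
surfaces as the common anticanonical root of \cite{CL26}, and in general in
\cite[Lemma~2.1]{Lee26}.  Proposition~\ref{prop:integrality} is the approximate
form of this fact.  The principle that faster-than-geometric rational
approximation forces single-valued continuation is due to Gonchar
\cite{Gon72}.  The map $\beta$ in Proposition~\ref{prop:smooth} is, up to an
affine change, the system of Bochner coordinates, whose Jacobian also underlies
Hulin's theorem \cite{Hul00}.

On the constructive side, Donaldson observed that algebraic metrics can
approximate a smooth metric faster than any power of $1/k$ \cite{Don09}.
Exponential convergence was seen numerically for Calabi--Yau metrics by Headrick
and Nassar \cite{HN13}.  Exponentially small errors are also a feature of the
theory of analytic Bergman kernels \cite{RSV20}.  Theorem~\ref{thm:rate}(1)
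belongs to this circle of ideas, and we included its proof to establish
sharpness.  The new part of Theorem~\ref{thm:rate} is the lower bound.

\subsection{Limitations and open problems}

We do not prove the Loi--Zedda conjecture for nontoric manifolds of dimension
at least four.  Theorem~\ref{thm:exact} is an input to
Theorem~\ref{thm:rigidity} and is not reproved here.  The constants in
Theorem~\ref{thm:rigidity} and Corollary~\ref{cor:bounded} come from compactness
and are not effective.  Three questions remain.

\begin{enumerate}
\item Show that every limit in Theorem~\ref{thm:compactness} is homogeneous.
This is equivalent to the compact Loi--Zedda conjecture.  By
Section~\ref{sec:rigidity}, it would remove the hypothesis on $X$ from
Theorem~\ref{thm:rigidity}.
\item Find the best constant in the exponent as $\lambda\to0$.  In particular,
decide whether the example of Section~\ref{subsec:example} is asymptotically
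extremal among incomplete systems on $\PP^1$.
\item For the toric del Pezzo surface of degree six, decide whether the best
error in Theorem~\ref{thm:rate}(2) has the form $e^{-(\kappa+o(1))k}$.  If so,
describe $\kappa$ through the complex singularities of the K\"ahler--Einstein
metric.
\end{enumerate}

\end{document}
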